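\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\vphi{\varphi}

\begin{document}

\title{\sc A short existence proof for supercritical problems in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grossi and Noris on positive radial
solutions of
$$
-\Delta u+V(|x|)u=u^p\quad\hbox{ in }B_1
$$
which converge, as $p\to\infty$, to a normalized Green function. The solutions
maximize a truncated functional on a ball of $H^1$, and their limit is read off
from the equality case of the Cauchy--Schwarz inequality. One argument covers
interior and boundary concentration, and both Neumann and Dirichlet conditions.
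We also decide exactly when the theorem holds at a minimum point which is not
strict.
\end{abstract}

\section{Introduction}
This note is concerned with radial solutions, for large $p$, of the problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
-\Delta u+V(|x|)u=u^p\quad&\text{ in }B_1,\\
u>0&\text{ in }B_1,\\
\frac{\partial u}{\partial\nu}=0&\text{ on }\partial B_1.
\end{array}\right.
\end{equation}
Throughout, $B_1\subset\R^n$ is the unit ball, $n\ge2$, and the potential
$V\ge0$, $V\not\equiv0$, is smooth on $\overline{B_1}$. Let $G(r,s)$ be the Green
function of
$$
{\cal L}u=-u''-\frac{n-1}{r}u'+V(r)u,\qquad u'(0)=u'(1)=0,
$$
extended by continuity to $s=1$, and set
$$
F(s)=\frac{|\partial B_1|s^{n-1}}{G(s,s)},\qquad
U_s(r)=\frac{G(r,s)}{G(s,s)},\qquad s\in(0,1].
$$
Our purpose is to give a simple proof of the main result of Grossi and Noris
\cite{GN}.

\begin{teo}\label{teo:main}
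Let $\bar r\in(0,1]$ be a strict local minimum point of $F$. Then for all large
$p$ problem \eqref{eq:main} has a radial solution $u_p$ such that
\begin{equation}\label{eq:conv}
u_p\to U_{\bar r}\quad\text{ in }H^1(B_1)\cap L^\infty(B_1)
\quad\text{ as }p\to\infty.
\end{equation}
\end{teo}

No nondegeneracy is required. As in \cite{GN}, the choice $\bar r=1$ is always
allowed.

\begin{coro}\label{coro:boundary}
For every $V$ as above, constants included, and for all large $p$, problem
\eqref{eq:main} has a nonconstant radial solution. These solutions converge to
$U_1$.
\end{coro}

The word ``strict'' is absent from the statement in \cite{GN}. Strictness is used
in the proof given there, and \cite[Lemma 6.3]{GN} asserts that it is automatic
(we refer to the arXiv version). However, for some smooth $V$ the function $F$ is
constant on an interval, and then the conclusion can fail. The next theorem
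proves the statement of \cite{GN} in every case in which it is true. It is not
needed for Theorem \ref{teo:main}.

\begin{teo}\label{teo:nonstrict}
Let $\bar r\in(0,1)$ be a local minimum point of $F$, strict or not.\\
i) If there is no neighborhood of $\bar r$ in which $F$ is nonincreasing, then
the conclusion of Theorem \ref{teo:main} holds.\\
ii) If there is such a neighborhood, then no sequence of radial solutions of
\eqref{eq:main} satisfies \eqref{eq:conv}.\\
iii) In every dimension there is a potential for which case ii) occurs.
\end{teo}

Let us compare the two methods. In \cite{GN}, following an idea of Passaseo
\cite{P}, the energy is minimized under an $L^{p+1}$ constraint and an obstacle
condition $|u|\le c<1$ outside an annulus. One must then prove convergence to a
limit obstacle problem, solve that problem, derive a differential inequality for
the minimizers and bound the Lagrange multipliers.

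We keep the annulus and the level $c$, and make two changes. First, we truncate
the nonlinearity instead of constraining the function, in the spirit of del Pino
and Felmer \cite{DF}. Thus we have an equation from the start. Second, we fix the
energy at the value $F(\bar r)$ and maximize the nonlinear term. By the
Cauchy--Schwarz inequality, every competitor is then at most $1$ in the annulus,
and only $U_{\bar r}$ reaches the value $1$ there. Comparison with this single
function gives both the limit of the maximizers and all that we need to know
about the multipliers. No limit problem has to be studied, and $\bar r=1$ is not
a separate case. The boundary condition plays no role either.

\begin{teo}\label{teo:dirichlet}
For $\bar r\in(0,1)$, Theorem \ref{teo:main} and parts i), ii) of Theorem
\ref{teo:nonstrict} remain true if the Neumann condition is replaced by $u=0$ on
$\partial B_1$, both in \eqref{eq:main} and in the definition of $G$.
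\end{teo}

We close with some comments on the literature. The role of $F$ was found by
Grossi \cite{G} in the Dirichlet case, by a perturbation method. Catrina \cite{C}
proved a complementary nonexistence result by means of a Pohozaev-type identity.
Lemma \ref{lemma:flat} below is a localized form of his argument. The
characterization of $F(s)$ as the least energy of a radial function with $u(s)=1$
is known, see \cite{GN,BS} and \cite[Section 2]{BGNT}, and we reprove it in Lemma
\ref{lemma:CS}. Bonheure and Serra \cite{BS} used the limit $p\to\infty$ to
obtain three solutions in an annulus. For constant $V$, Neumann problems in the
ball have also been treated in cones of monotone functions \cite{ST,BNW}, by
gluing \cite{BGNT}, by bifurcation \cite{BGT} and by shooting \cite{BCN}. These
works do not deal with the interior minimum points of $F$ for a general
potential.

In Section \ref{sec:setting} we set up the maximization problem, and in Section
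\ref{sec:max} we solve it and let $p\to\infty$. Theorem \ref{teo:main} follows in
Section \ref{sec:proof}. Section \ref{sec:nonstrict} contains the proofs of
Theorems \ref{teo:nonstrict} and \ref{teo:dirichlet}. The classical formula for
$G$ is recalled in the Appendix.

\section{Variational setting}\label{sec:setting}
Let $H$ be the space of radial functions in $H^1(B_1)$, with the scalar product
$$
\langle u,\vphi\rangle=\int_{B_1}\left[\nabla u\cdot\nabla\vphi
+V(|x|)u\vphi\right].
$$
Since $V\ge0$ and $V\not\equiv0$, the associated norm $\|\cdot\|$ is equivalent
to the usual one. The space $H$ embeds compactly in $L^2(B_1)$, and the
restriction map $H\to C([a,1])$ is compact for each $a\in(0,1)$.

By Lemma \ref{lemma:green} there are positive solutions $\xi$ (nondecreasing) and
$\zeta$ (nonincreasing) of ${\cal L}y=0$ such that $\xi'(0)=\zeta'(1)=0$ and
\begin{equation}\label{eq:U}
r^{n-1}(\xi'\zeta-\xi\zeta')\equiv1,\qquad
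F=\frac{|\partial B_1|}{\xi\zeta},\qquad
U_s(r)=\left\{\begin{array}{ll}
\xi(r)/\xi(s)&\text{ for }r\le s,\\
\zeta(r)/\zeta(s)&\text{ for }r\ge s.
\end{array}\right.
\end{equation}

\begin{lemma}\label{lemma:CS}
Let $s\in(0,1]$. Then $\|U_s\|^2=F(s)$ and
$$
F(s)u(s)^2\le\|u\|^2\quad\text{ for every }u\in H,
$$
with equality only if $u$ is a multiple of $U_s$.
\end{lemma}
\begin{proof}
Integration by parts in $B_s$ and in $B_1\setminus B_s$, together with
\eqref{eq:U}, gives
$$
\langle U_s,u\rangle=|\partial B_1|s^{n-1}
\left(\frac{\xi'(s)}{\xi(s)}-\frac{\zeta'(s)}{\zeta(s)}\right)u(s)=F(s)u(s).
$$
Take $u=U_s$ to get the first claim. The second one is then the Cauchy--Schwarz
inequality.
\end{proof}

Fix $0<a<b\le1$ and $0<c<1$, to be chosen later, and let
$$
A=\{x:\ a\le|x|\le b\},\qquad m=\min_{[a,b]}F.
$$
For $p>1$ we truncate the power outside $A$ and define
$$
f_p(x,t)=\left\{\begin{array}{ll}
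(t^+)^p&\text{ if }x\in A,\\
(\min\{t^+,c\})^p&\text{ if }x\notin A,
\end{array}\right.
\qquad
\Phi_p(u)=\int_{B_1}\int_0^{u(x)}f_p(x,t)\,dt\,dx.
$$
By the compactness properties above, $\Phi_p$ is sequentially weakly continuous
on $H$. It is also of class $C^1$. We shall maximize it on the ball
$$
K=\{u\in H:\ \|u\|^2\le m\}.
$$

\section{Existence and convergence of the maximizers}\label{sec:max}

\begin{lemma}\label{lemma:existence}
The functional $\Phi_p$ has a maximizer $v_p$ on $K$. It belongs to
$C^1(\overline{B_1})$, it is positive in $B_1$, $\|v_p\|^2=m$, and for some
$\lambda_p>0$
\begin{equation}\label{eq:truncated}
-\Delta v_p+V(|x|)v_p=\lambda_pf_p(x,v_p)\ \text{ in }B_1,\qquad
\frac{\partial v_p}{\partial\nu}=0\ \text{ on }\partial B_1.
\end{equation}
\end{lemma}
\begin{proof}
A maximizer exists because $K$ is weakly compact. The maximum is positive, so
$v_p^+\not\equiv0$ and $\Phi_p'(v_p)v_p>0$. Hence $v_p$ lies on the sphere
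$\|v_p\|^2=m$, and the Lagrange multiplier rule gives \eqref{eq:truncated} with
$\lambda_p>0$ (radial test functions suffice, by averaging over spheres). The
right hand side is bounded and nonnegative, so linear regularity and the strong
maximum principle apply.
\end{proof}

\begin{prop}\label{prop:convergence}
As $p\to\infty$ we have $\lambda_p^{1/p}\to1$. Moreover, every sequence
$p\to\infty$ has a subsequence along which $v_p\to U_s$ in
$H^1(B_1)\cap L^\infty(B_1)$, for some $s\in[a,b]$ with $F(s)=m$.
\end{prop}
\begin{proof}
Outside $A$ we have $0\le f_p\le c^p$, and $K$ is bounded in $L^1(B_1)$. So
$B_1\setminus A$ contributes $O(c^p)$ both to $\Phi_p(v_p)$ and to
$\int_{B_1}f_p(x,v_p)v_p$. Pick $s_0\in[a,b]$ with $F(s_0)=m$. By Lemma
\ref{lemma:CS}, $v_p\le1$ in $A$ and $U_{s_0}\in K$. Thus
$\Phi_p(v_p)\ge\Phi_p(U_{s_0})$, and
$$
|A|\ge\int_Av_p^{p+1}\ge\int_AU_{s_0}^{p+1}-O(pc^p).
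$$
The $p$-th root of the last integral tends to $\max_AU_{s_0}=1$, while $c<1$.
Therefore
\begin{equation}\label{eq:root}
\left(\int_Av_p^{p+1}\right)^{1/p}\to1,\qquad\text{ and hence }\qquad
\max_Av_p\to1.
\end{equation}
Testing \eqref{eq:truncated} with $v_p$ we find
$m=\lambda_p\left(\int_Av_p^{p+1}+O(c^p)\right)$, so that $\lambda_p^{1/p}\to1$.

Along a subsequence, $v_p$ converges to some $v\in K$, weakly in $H$ and
uniformly in $[a,1]$. By \eqref{eq:root}, $v(s)=1$ for some $s\in[a,b]$, and
Lemma \ref{lemma:CS} yields
$$
m\le F(s)=F(s)v(s)^2\le\|v\|^2\le m.
$$
Equality holds throughout. Hence $F(s)=m$ and $v=U_s$, and the convergence in $H$
is strong because $\|v_p\|=\|v\|$.

It remains to prove uniform convergence in $B_a$. There $w=v_p-U_s$ satisfies
$|-\Delta w+Vw|\le\lambda_pc^p$. Comparing $\pm w$ with the supersolution
$|w(a)|+\lambda_pc^p(1-|x|^2)$, we get
$\|w\|_{L^\infty(B_a)}\le|w(a)|+\lambda_pc^p\to0$.
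\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Choose $0<a<\bar r<b<1$, or $0<a<\bar r=b=1$, so that $\bar r$ is the only
minimum point of $F$ in $[a,b]$. By Lemma \ref{lemma:CS},
$U_{\bar r}(r)^2\le F(\bar r)/F(r)<1$ for $r\in[a,b]\setminus\{\bar r\}$. Since
$U_{\bar r}$ is monotone on each side of $\bar r$, we can fix $c$ with
$$
\sup_{B_1\setminus A}U_{\bar r}<c<1.
$$
The only possible limit in Proposition \ref{prop:convergence} is $U_{\bar r}$, so
the whole family $v_p$ converges to it in $H^1(B_1)\cap L^\infty(B_1)$. In
particular, for large $p$ we have $v_p<c$ outside $A$, and so
$f_p(x,v_p)=v_p^p$ in all of $B_1$. Then
$$
u_p=\lambda_p^{\frac1{p-1}}v_p
$$
solves \eqref{eq:main}, and \eqref{eq:conv} holds because
$\lambda_p^{1/(p-1)}\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:boundary}]
We have $\xi'(1)>0$ by Lemma \ref{lemma:green}, and $\zeta'(1)=0$. So
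\eqref{eq:U} gives $F'(1)<0$, and Theorem \ref{teo:main} applies with $\bar r=1$.
The limit $U_1=\xi/\xi(1)$ is not constant, hence neither is $u_p$ for large $p$.
\end{proof}

\section{The case of a non-strict minimum}\label{sec:nonstrict}
Suppose that $s\in(0,1)$ and $F'(s)=0$. By \eqref{eq:U}, the numbers
$\xi'(s)\zeta(s)$ and $-\xi(s)\zeta'(s)$ are equal and have positive sum. So
$\xi'(s)>0>\zeta'(s)$, and
\begin{equation}\label{eq:peak}
U_s(r)<1\quad\text{ for every }r\ne s.
\end{equation}
Both i) and ii) of Theorem \ref{teo:nonstrict} rest on the following restriction
on the point of concentration.

\begin{lemma}\label{lemma:flat}
Let $a\le s<d\le b<1$ and $F'(s)=0$. Along a sequence $p\to\infty$, let $v_p$ be
any positive radial solutions of \eqref{eq:truncated} such that $\lambda_p>0$,
$\lambda_p^{1/p}\to1$ and $v_p\to U_s$ in $H^1(B_1)\cap L^\infty(B_1)$. Then $F$
cannot be nonincreasing in $[a,d]$.
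\end{lemma}
\begin{proof}
Write $v=v_p$, $g=\lambda_pf_p(x,v)$, $h=\xi\zeta$, and consider the Wronskians
$$
X=r^{n-1}(\xi'v-\xi v'),\qquad Y=r^{n-1}(\zeta v'-\zeta'v).
$$
They satisfy
$$
X'=r^{n-1}\xi g,\qquad Y'=-r^{n-1}\zeta g,\qquad X(0)=Y(1)=0,\qquad
\zeta X+\xi Y=v.
$$
It follows that $X,Y\ge0$, $X(a)=O(\lambda_pc^p)$, $Y(a)=O(1)$, and
$$
(XY)'=r^{2n-2}g\,(2hv'-h'v).
$$
Assume that $F$ is nonincreasing in $[a,d]$, that is, $h'\ge0$ there. Put
$k=r^{2n-2}h$. Since $n\ge2$, $k'$ has a positive minimum in $[a,d]$. In this
interval $g=\lambda_pv^p$, so $(XY)'\le\frac{2\lambda_p}{p+1}k\,(v^{p+1})'$. We
integrate by parts and discard the two boundary terms of favorable sign:
$$
\int_a^dk'v^{p+1}\,dr\le k(d)v(d)^{p+1}+\frac{p+1}{2\lambda_p}X(a)Y(a).
$$
By \eqref{eq:peak} there is $\theta\in(c,1)$ such that $v\le\theta$ in $[d,1]$
for large $p$. Hence $\int_Av^{p+1}=O(p\theta^p)$, and
$$
\|v_p\|^2=\lambda_p\int_{B_1}f_p(x,v_p)v_p=O(\lambda_p\,p\,\theta^p)\to0.
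$$
This contradicts $v_p\to U_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nonstrict}]
i) Let $\delta>0$ be small. There is an interval
$[a,d]\subset(\bar r-\delta,\bar r)$, $a<d$, in which $F$ is nonincreasing.
Indeed, either $F'<0$ somewhere in $(\bar r-\delta,\bar r)$, or $F$ is
nondecreasing there, and then it is constant because $F\ge F(\bar r)$. By
assumption we can pick $b\in(d,\bar r+\delta)$ with $F(b)>m=\min_{[a,b]}F$. The
set $S=\{s\in[d,b]:\ F(s)=m\}$ is a nonempty compact subset of $(a,b)$, and
$F'=0$ on $S$. By \eqref{eq:peak} we can fix $c<1$ such that $U_s(a)<c$ and
$U_s(b)<c$ for all $s\in S$.

Let $U_s$ be a limit given by Proposition \ref{prop:convergence}. If $s<d$, then
$F\equiv m$ in $[s,d]$, so $F'(s)=0$ and Lemma \ref{lemma:flat} is contradicted.
Hence $s\in S$. As in Section \ref{sec:proof}, along the subsequence the
functions $\lambda_p^{1/(p-1)}v_p$ eventually solve \eqref{eq:main}, and they
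converge to $U_s$.

Now let $D_p\in[0,\infty]$ be the distance in $H^1\cap L^\infty$ from
$U_{\bar r}$ to the set of bounded radial solutions of \eqref{eq:main}. We have
shown that
$$
\limsup_{p\to\infty}D_p\le
\sup_{|s-\bar r|<\delta}\|U_s-U_{\bar r}\|_{H^1\cap L^\infty}.
$$
By \eqref{eq:U} the right hand side tends to $0$ with $\delta$. So $D_p\to0$, as
required.

ii) Let $F$ be nonincreasing in $[a,b]$, where $0<a<\bar r<b<1$. Since
$F'(\bar r)=0$, by \eqref{eq:peak} we can fix $c<1$ larger than $U_{\bar r}(a)$
and $U_{\bar r}(b)$. Solutions satisfying \eqref{eq:conv} would solve
\eqref{eq:truncated} with $\lambda_p=1$ for large $p$. Lemma \ref{lemma:flat},
with $d=b$, excludes this.

iii) Take $\eta\in C_c^\infty(0,1)$ which is nondecreasing in $(0,\frac13]$,
equal to $1$ in $[\frac13,\frac23]$ and nonincreasing in $[\frac23,1)$. The
potential
$$
V(r)=r^{1-n}|\eta'(r)|+r^{2-2n}\eta(r)^2
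$$
is smooth, nonnegative and not identically zero. If $r^{n-1}y'=\pm\eta y$, then
$(r^{n-1}y')'=(\pm\eta'+r^{1-n}\eta^2)y$, so ${\cal L}y=0$ wherever
$\pm\eta'\ge0$. Consequently
$$
\xi(r)=\xi(0)\exp\int_0^r\frac{\eta(t)}{t^{n-1}}\,dt\quad(r\le\tfrac23),\qquad
\zeta(r)=\zeta(1)\exp\int_r^1\frac{\eta(t)}{t^{n-1}}\,dt\quad(r\ge\tfrac13).
$$
Thus $\xi\zeta$ and $F$ are constant in $[\frac13,\frac23]$, and $\bar r=\frac12$
is a local minimum point to which ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:dirichlet}]
Let $H$ consist of the radial functions in $H^1_0(B_1)$, take the function
$\zeta$ of Lemma \ref{lemma:green} with $\zeta(1)=0$, and keep $s<1$ and $b<1$.
Then \eqref{eq:truncated} holds with the Dirichlet condition. The condition at
$r=1$ entered the arguments only through the vanishing of the boundary term in
Lemma \ref{lemma:CS} and through $Y(1)=0$ in Lemma \ref{lemma:flat}. Both facts
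remain true.
\end{proof}

\section{Appendix}
For completeness we derive the Sturm--Liouville formula for $G$, which is also
used in \cite{C,GN}. It gives \eqref{eq:U} at once.

\begin{lemma}\label{lemma:green}
The equation ${\cal L}y=0$ has solutions $\xi\in C^1([0,1])$ and
$\zeta\in C^1((0,1])$, positive in $(0,1)$, such that
$$
\xi'\ge0\ge\zeta',\qquad\xi'(0)=0,\qquad\xi'(1)>0,\qquad
r^{n-1}(\xi'\zeta-\xi\zeta')\equiv1,
$$
and $\zeta'(1)=0$ (in the Dirichlet case, $\zeta(1)=0$). Moreover
\begin{equation}\label{eq:G}
G(r,s)=s^{n-1}\xi(\min\{r,s\})\,\zeta(\max\{r,s\}).
\end{equation}
\end{lemma}
\begin{proof}
The equation reads $(r^{n-1}y')'=r^{n-1}Vy$. We solve
$$
\xi(r)=1+\int_0^rt^{1-n}\int_0^t\tau^{n-1}V(\tau)\xi(\tau)\,d\tau\,dt
$$
by iteration. The $j$-th term of the resulting series lies between $0$ and
$\|V\|_\infty^jr^{2j}/(2j)!$, and the properties of $\xi$ follow. Let $\zeta$ be
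the solution with $(\zeta(1),\zeta'(1))=(1/\xi'(1),0)$, or $(0,-1/\xi(1))$ in the
Dirichlet case. Moving to the left from $r=1$, we have
$r^{n-1}\zeta'(r)\le\zeta'(1)\le0$ as long as $\zeta$ is positive. So $\zeta$
stays positive and is nonincreasing. The function $r^{n-1}(\xi'\zeta-\xi\zeta')$
has zero derivative and equals $1$ at $r=1$. Finally, for $s<1$ the right hand
side of \eqref{eq:G} satisfies the boundary conditions and solves ${\cal L}y=0$
for $r\ne s$, and its derivative jumps by $-1$ at $r=s$. Hence it is $G(r,s)$.
The case $s=1$ follows by continuity.
\end{proof}

\end{document}
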